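# Integral knot Floer homology of all cables, and a cabling formula for instanton knot homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the bigraded group $\widehat{HFK}(K_{p,q};\mathbb Z)$, for every knot $K\subset S^3$ and every cable. It removes all restrictions from Hedden's cabling theorem and determines the optimal constant in that theorem. We also show that this group is a direct sum of $p$ knot Floer homologies of dual knots, and that the corresponding dimension formula holds in instanton knot homology. Consequently the Kronheimer–Mrowka conjecture holds, in total dimension, for all cables of torus knots and Berge knots.

## 1. Introduction

Throughout, $K\subset S^3$ has genus $g$, the integers $p\ge2$ and $q$ are coprime, and $K_{p,q}$ is the cable with winding number $p$. Heegaard Floer groups have $\mathbb Z$ coefficients.

### Previous results

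Hedden [H1, Theorems 1.1 and 1.2] computed $\widehat{HFK}(K_{2,2m+1})$ for $m$ larger than an unspecified constant $N$. He also computed part of $\widehat{HFK}(K_{p,pm\pm1})$ for large $|m|$, and suggested that $N=2g$ should suffice.

Over $\mathbb F_2$ the problem has since been solved. After work of Hedden [H2], Petkova [P] and Hom [Ho], Hanselman and Watson [HW] determined the immersed curve of every cable. Chen, Zemke and Zhou [CZZ] determined its full knot complex. These results do not determine the integral or the rational groups. Over $\mathbb Z$, I know of no result for arbitrary companions beyond [H1].

Kronheimer and Mrowka conjectured that instanton knot homology satisfies $KHI(K)\cong\widehat{HFK}(K)\otimes\mathbb C$ [KM, Conjecture 7.25]. Baldwin and Sivek [BS2] determined which cables are instanton L-space knots, and Li and Ye [LY2] computed $KHI$ for instanton L-space knots. I know of no general cabling formula for $KHI$.

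### The formula

Let $C=CFK^\infty(K)$, with its filtrations $i,j$ [OS2], and let $\mathcal F(K,s)=C\{i=0,j\le s\}$.

For $n\in\mathbb Z$, define $k(n)\in\{0,\dots,p-1\}$ by $k(n)q\equiv n \pmod p$. Fix $n$. Let $k_-<k_+$ be the two numbers $k(n)$ and $k(n-1)$ in increasing order. Put $e=0$ if $k_-=k(n)$, and $e=1$ otherwise. Set
$$s_k=\Big\lceil \frac{n-kq}{p}\Big\rceil,\qquad \sigma_k=s_0+\dots+s_k,$$
$$Q_k=\begin{cases}C\{i=0,\ j\le s_k-e\}&k=k_-,\\ C\{\max(i,j-s_k)=0\}&k_-<k<k_+,\\ C\{i\le -e,\ j=s_k\}&k=k_+.\end{cases}$$

For $k_-\le k<k_+$, let $Z_k$ be a copy of $\mathbb Z$. Define
$$v:Q_k\to C\{i=0\}\to Z_k\quad(k<k_+),\qquad h:Q_k\to C\{j=s_k\}\to Z_{k-1}\quad(k>k_-).$$
In each case the first arrow is the natural map and the second is a quasi-isomorphism. The second arrow is unique up to sign and homotopy, and these choices do not affect the homology of
$$X_n=\operatorname{Cone}\Big(v+h:\bigoplus Q_k\to\bigoplus Z_k\Big).$$
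An element of $Q_k$ of Maslov degree $d$ is given degree $d-2\sigma_k+e$. The group $Z_k$ is given degree $-2\sigma_k+e-1$.

**Theorem 1.** For all $K,p,q$ and $n$,
$$\widehat{HFK}_*\Big(K_{p,q},\ \tfrac{(p-1)(q-1)}2-n\Big)\cong H_*(X_n).$$

Let $K^*_r\subset S^3_r(K)$ be the core of $r$-surgery. Define $a,b$ by $qa-pb=1$ and $0<a<p$.

**Theorem 2.** Let $r_1=b/a$ and $r_2=(q-b)/(p-a)$. Then

(a) $\widehat{HFK}(K_{p,q})\cong\widehat{HFK}(K^*_{r_1})^{\oplus(p-a)}\oplus\widehat{HFK}(K^*_{r_2})^{\oplus a}$;

(b) $\dim KHI(K_{p,q})=(p-a)\dim KHI(K^*_{r_1})+a\dim KHI(K^*_{r_2})$.

**Corollary 3.** If $q>0$ and $n<q-pg$, then
$$\widehat{HFK}_*\Big(K_{p,q},\tfrac{(p-1)(q-1)}2-n\Big)\cong\begin{cases}H_{*+2s}(\mathcal F(K,s))&n=ps,\\ H_{*+2s+1}(\mathcal F(K,s))&n=ps+1,\\0&\text{otherwise.}\end{cases}$$
In particular, Hedden's formula for $K_{2,2m+1}$ holds for all $m\ge2g$. For every nontrivial $K$ it fails at $m=2g-1$.

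**Corollary 4.** Every cable of an alternating knot has torsion-free $\widehat{HFK}$.

A *Berge knot* is a knot with an integral lens space surgery whose dual knot is simple. All torus knots are Berge knots.

**Corollary 5.** If $K$ is a nontrivial Berge knot, then $\dim KHI(K_{p,q})=\operatorname{rank}\widehat{HFK}(K_{p,q})$ for all $p,q$.

### What is new

The new content of Theorems 1 and 2(a) is that they hold over $\mathbb Z$. Their mod 2 analogues can be extracted from [HW]. We compute $\widehat{HFK}$ and not the full complex. Theorem 2(b) is new for $KHI$, and Corollary 5 includes all the cables of these knots that are not L-space knots.

The proof of Theorem 1 uses no bordered theory. It combines the lattice picture of [HW] with the winding arguments of [OS2] and [H1]. The cone is modelled on the surgery formulas of [OS4] and [HL]. The instanton argument adapts the use of adjunction and blow-ups in [BS1, BS2].

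## 2. The cone in extreme gradings

**Lemma 6.**

(a) If $q>0$ and $n<q-pg$, then $H_*(X_n)$ is the right side of Corollary 3. In particular it vanishes for $n<-pg$ and equals $\widehat{HFK}_*(K,g)$ for $n=-pg$.

(b) If $q<0$, then $H_*(X_n)$ vanishes for $n>p(g-1)+1$ and equals $\widehat{HFK}_*(K,-g)$ for $n=p(g-1)+1$.

*Proof.* The complex $\mathcal F(K,s)$ is acyclic for $s<-g$. It includes quasi-isomorphically into $C\{i=0\}$ for $s\ge g$. We use these facts, their versions with $i$ and $j$ exchanged, and the symmetry $\widehat{HFK}_*(K,g)\cong\widehat{HFK}_{*-2g}(K,-g)$.

(a) For $k\ge1$ we have $s_k\le-g$, with strict inequality if $k=k(n)$. So $h$ is a quasi-isomorphism on $Q_k$ for every $k>k_-$, and $X_n$ has the homology of its quotient $Q_{k_-}$. If $k_-\ge1$, this quotient is acyclic. If $k_-=0$, then $n=ps$ or $n=ps+1$. The quotient is then $\mathcal F(K,s)$, with degrees lowered by $2s$ or $2s+1$ respectively.

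(b) Suppose $n>p(g-1)$. Then every $s_k\ge g$, and $s_{k_+}+e>g$. So $Q_{k_+}$ is acyclic, and $v$ is a quasi-isomorphism on $Q_k$ for $k_-<k<k_+$. Hence $X_n$ has the homology of the cone of $v:Q_{k_-}\to Z_{k_-}$.

This cone is acyclic unless $e=1$ and $s_{k_-}=g$, which forces $k_-=0$ and $n=p(g-1)+1$. In that case its homology is $\widehat{HFK}_{*+2g}(K,g)$. ∎

## 3. Dual knots

### 3.1. Coordinates and heights

Choose a Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta_0\cup\mu,w,z)$ for $K$, of genus $G\ge3$, in which the meridian $\mu$ meets $\boldsymbol\alpha$ once. Compressing $\Sigma$ along $\boldsymbol\beta_0$ gives the boundary torus $T$ of the exterior $E$ of $K$. We call the small discs left by the compression the *feet*.

Identify $T$ with $\mathbb R^2/\mathbb Z^2$, with coordinates $(u,t)$, so that:

- $\mu=\{u=0\}$, and horizontal circles are Seifert longitudes;
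- the annulus $W=\{-\epsilon\le u\le3\epsilon\}$ contains no feet and meets $\boldsymbol\alpha$ in $\{t=0\}$;
- $w=(-\epsilon,\frac12)$ and $z=(\epsilon,\frac12)$.

Let $W_1=\{|u|\le\epsilon\}$ and $W_2=\{\epsilon\le u\le3\epsilon\}$. Let $\ell$ be the horizontal segment from $w$ to $z$, and let $o=(0,\frac12)$ be its midpoint. We call $t$ the *height*, and we call the lifts of $o$ to $\mathbb R^2$ *pegs*.

An essential simple closed curve $\gamma\subset T$ missing the feet gives a diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta_0\cup\gamma)$ of a Dehn filling of $E$. The *path* of a class $\phi\in\pi_2(\mathbf x,\mathbf y)$ is the $\gamma$-part of its boundary, traversed from $\mathbf x$ to $\mathbf y$. Choose the direction of $t$ so that the multiplicity of a domain is higher on the left of its path. This gives the following rule.

> **(1)** Moving along $\ell$ from $w$ to $z$, the multiplicity rises by one at each downward crossing of the path and falls by one at each upward crossing.

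With this orientation, a line of slope $-r$ represents the surgery slope $r$. This sign is independent of $K$, and can be checked on the $(2,3)$-cable of the unknot.

The generator of $H^1(E)$ is represented on $\Sigma$ by a closed form $\eta$ that equals $dt$ away from the feet. Its periods on $\boldsymbol\alpha$ and $\boldsymbol\beta_0$ vanish. Fix a primitive of $\eta$ on each of these curves.

A *lifted generator* is a generator together with a lift of its $\gamma$-coordinate to $\mathbb R^2$. Assign to it the number
$$\theta=\text{height of the lift}+\sum(\boldsymbol\beta_0\text{-primitives})-\sum(\boldsymbol\alpha\text{-primitives})+\text{const},$$
where the primitives are evaluated at the coordinates of the generator.

By Stokes' theorem, the two ends of the lifted path of any class have the same $\theta$. Conversely, two lifted generators with equal $\theta$ on one lift of $\gamma$ are joined by a class with the corresponding path, unique up to adding $[\Sigma]$. This holds because $\boldsymbol\alpha\cup\boldsymbol\beta_0$ is a basis of the kernel of $\eta:H_1(\Sigma)\to\mathbb Z$.

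Write $M$ and $A$ for the gradings of $K$. A generator whose $\gamma$-coordinate lies in $W$ shares its other coordinates with a unique generator $x$ of the diagram of $K$. By (1) applied to $\gamma=\mu$, we can choose the constant so that
$$\theta=\text{height}-A(x)$$
for all such generators. Then $\theta$ is always an integer.

Call a lifted generator *balanced* if $\theta=0$. Every generator has a balanced lift, unique up to horizontal translation. The primitives are bounded, so:

> **(2)** There is a constant $R$, independent of $\gamma$, such that every balanced generator has height in $[-R,R]$.

**Signs.** We use coherent orientation systems as in [OS1]. By the uniqueness above, two such systems differ, on the classes joining balanced generators of one lift of $\gamma$, only by changing the signs of generators. So the choice of system does not affect any complex below.

### 3.2. The complex of a segment

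Let $o'\in\gamma\cap\ell$. Basepoints on the two sides of $\gamma$ at $o'$ give a diagram of the dual knot. Its hat complex counts classes with multiplicity zero near $o'$, and the paths of these classes avoid $o'$.

The complex therefore splits as $\bigoplus_I CF(I)$. Here $I$ runs over the lifts of the arc $\gamma-o'$ modulo horizontal translation, and $CF(I)$ is generated by the balanced generators on $I$.

*The relatively graded homology of $CF(I)$ depends only on the endpoints of $I$.* Indeed, two curves of the same slope through $o'$ are related by isotopies and handleslides over $\boldsymbol\beta_0$ that avoid the basepoints. The resulting isomorphisms preserve $\theta$, again by Stokes' theorem.

Now let $I$ be a straight segment from a peg $(k_-,t_-)$ to a peg $(k_+,t_+)$, with $k_-<k_+$ and no peg in its interior. For $k_-<k<k_+$, let $s_k$ be the integer nearest to the height of $I$ at $u=k$. Define a relatively graded cone $X(I)$ as in the introduction, with end terms
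$$Q_{k_-}=C\{i=0,\ j<t_-\},\qquad Q_{k_+}=C\{i\le0,\ j=t_++\tfrac12\}.$$

**Proposition 7.** $H_*(CF(I))\cong H_*(X(I))$ as relatively graded groups.

To prove this we wind the curve. Let $\chi(u)$ be the periodic function that equals $1$ outside $W$, falls linearly to $-1$ across $W_1$, and rises linearly back to $1$ across $W_2$. Put
$$\omega(u,t)=(u,\ t+N\chi(u)).$$
Take $N$ generic and large compared with $R$ and the heights of $I$. Let $\gamma$ be the projection of $\omega(I)$, with corners rounded. Outside $W$ we may move curves by an ambient isotopy of size bounded independently of $N$. We do so to make them miss the feet and be transverse to $\boldsymbol\alpha$.

Call the direction of increasing $u$ *forward*. Going forward, the lift of $\gamma$ passes through:

- a descending strand $S_k$ in the lift of $W_1$ around $u=k$;
- an ascending strand $B_k$ in the next lift of $W_2$;
- a portion at height about $N$, leading to $S_{k+1}$.

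By (2), each of these strands carries one balanced generator for each generator $x$ of $K$, at height $A(x)$. We denote it by $x^{S_k}$ or $x^{B_k}$. The portions at height about $N$ carry none.

Let $V$ be the free abelian group on the generators of $K$. For $S=S_k$, let $\partial^w:V\to V$ count holomorphic discs of index one from $x^S$ to $y^S$ with path in $S$ and $n_w=0$. Define $\partial^z$ in the same way with $n_z=0$.

**Lemma 8.**

(a) A class from $x^S$ to $y^S$ with path in $S$ satisfies $\operatorname{ind}-2n_w=M(x)-M(y)$ and $n_z-n_w=A(x)-A(y)$.

(b) There are $A$-filtered chain isomorphisms $\Phi^w$ and $\Phi^z$ from $(V,\partial^w)$ and $(V,\partial^z)$ to the corresponding complexes of $K$. They have the same $A$-preserving part.

*Proof.* Consider the triple $(\boldsymbol\alpha,\ \boldsymbol\beta_0\cup\gamma,\ \boldsymbol\beta_0'\cup\mu)$, where $\boldsymbol\beta_0'$ is a small Hamiltonian translate of $\boldsymbol\beta_0$. Let $\Theta$ consist of the point $S\cap\mu$ and the top points of $\boldsymbol\beta_0\cap\boldsymbol\beta_0'$.

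The points of $\gamma\cap\mu$ represent distinct Spin$^c$ structures on a lens space. So the discs leaving $\Theta$ that miss $w$, or miss $z$, lie in the thin regions between $\boldsymbol\beta_0$ and $\boldsymbol\beta_0'$. With the standard orientations they cancel in pairs. Orient triangles compatibly, as in [OS1, §8].

Let $\Phi^w$ count index zero triangles in $\pi_2(x^S,\Theta,y)$ with $\gamma$-path in $S$ and $n_w=0$. Let $\Phi^z$ count those with $n_z=0$. By Stokes' theorem and (1), all triangles with such a path satisfy $n_z-n_w=A(x)-A(y)$. So the two maps are filtered, and their common $A$-preserving part $\Phi^0$ counts triangles with $n_w=n_z=0$. For fixed $x,y$, the classes counted differ by thin periodic domains, so only finitely many are nonnegative.

Suppose a disc splits off at $x^S$ from an index one triangle of this kind. The disc has $0\le n_w,n_z\le2R$. All crossings of $\gamma$ with $\ell$ have the same sign, so its path crosses $\ell$ at most $2R$ times. Since $N$ is large, the path stays in $S$. Thus the disc is one counted by $\partial^w$, respectively $\partial^z$. Spheres and boundary degenerations cover both $w$ and $z$, so they do not occur. Counting ends of moduli spaces now shows that $\Phi^w$ and $\Phi^z$ intertwine the differentials.

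The curves $S$, $\mu$ and $\boldsymbol\alpha$ bound an immersed triangle in $W_1$ with vertices $x^S,\Theta,x$. Together with the small triangles at the other coordinates, it gives a class $\psi_x$ of index zero with $n_w=n_z=0$. This class has a unique holomorphic representative, as in the proof of [OS2, Theorem 4.1].

Outside $W_1$ and the thin regions, any triangle counted by $\Phi^0$ agrees with the unique domain from $x$ to $y$ in the diagram of $K$ that has $n_w=n_z=0$. That domain is therefore nonnegative. Nonnegativity of this domain defines a partial order on generators. When $x=y$, the only nonnegative triangle class is $\psi_x$. So $\Phi^0$ is triangular with diagonal entries $\pm1$, which proves (b).

For (a), juxtapose the given class with $\psi_y$. Up to thin periodic domains, which have index zero, the result is $\psi_x$ juxtaposed with a class from $x$ to $y$ in the diagram of $K$. The claim follows from additivity of $\operatorname{ind}$, $n_w$ and $n_z$. ∎

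*Proof of Proposition 7.* We keep $\gamma$ fixed and vary $o'$. Let $o'$ be a crossing of $S_{k_-}$ with $\ell$ whose height is at most $N/2$ in absolute value. Let $I'$ be the lift of $\gamma-o'$ that starts there.

**Step 1: possible arrows.** A class contributing to the differential of $CF(I')$ is nonnegative along $\ell$ and zero at $o'$. By (1), a forward path has no crossing to the left of $o'$, so its class has $n_w=0$. Likewise a backward path has no crossing to the right of $o'$, so its class has $n_z=0$.

Each $S_k$ crosses $\ell$ to the left of $o'$ above all its generators, and to the right of $o'$ below them all. So no such path can reach the generators of a strand $S_k$ from outside that strand. The only possible arrows are
$$B_k\to B_k,\qquad S_k\to S_k,\qquad S_k\to B_k,\qquad S_k\to B_{k-1}.$$

Let $\Psi_k^w$ count all index one discs from $S_k$ to $B_k$ with $n_w=0$. Let $\Psi_k^z$ count those from $S_k$ to $B_{k-1}$ with $n_z=0$. These maps, and the differential on $B_k$, do not depend on $o'$.

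**Step 2: the maps $\Psi$ are quasi-isomorphisms.** Take $o'$ at height near $N/2$. Then
$$CF(I')=\bigoplus_{k_-\le k<k_+}\operatorname{Cone}\big(\Psi^w_k:(V,\partial^w)\to B_k\big).$$
By (2), the straight segment with the same endpoints as $I'$ carries no balanced generator. So this complex is acyclic, and each $\Psi_k^w$ is a quasi-isomorphism. Taking $o'$ at height near $-N/2$ gives the same conclusion for $\Psi_k^z$, for $k_-<k\le k_+$. By Lemma 8, $H_*(B_k)\cong\mathbb Z$.

**Step 3: indices.** There is an immersed bigon in $W$ from $y^{S_k}$ to $y^{B_k}$, of index one and with $n_w=0$. Together with Lemma 8(a), it gives
$$\operatorname{ind}-2n_w=M(x)-M(y)+1\qquad\text{for classes } x^{S_k}\to y^{B_k}.\tag{3}$$
Thus $B_k$ is graded by $M$, and Step 2 puts its homology in degree zero.

The homology of $(V,\partial^z)$ lies in degree zero for the grading $M-2A$. Since $\Psi^z_k$ is a quasi-isomorphism, additivity of the index gives
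$$\operatorname{ind}-2n_z=M(x)-2A(x)-M(y)+1\qquad\text{for classes } x^{S_k}\to y^{B_{k-1}}.\tag{4}$$

**Step 4: the case $o'=o$.** Let $k_-<k<k_+$. Crossings of $S_k$ above height $s_k$ lie to the left of $o$, and those below lie to the right. So the arrows leaving $x^{S_k}$ are those of $\partial^w$ and $\Psi_k^w$ if $A(x)\le s_k$, and those of $\partial^z$ and $\Psi_k^z$ if $A(x)\ge s_k$.

The complex on $S_k$ is therefore the fibre product of $(V_{A\le s_k},\partial^w)$ and $(V_{A\ge s_k},\partial^z)$ over their common quotient $V_{A=s_k}$. The complex $Q_k$ has the same description in the diagram of $K$. Lemma 8(b) identifies the two, compatibly with both projections.

The first strand contributes $(V_{A<t_-},\partial^w)\cong Q_{k_-}$. The last contributes $(V_{A>t_+},\partial^z)\cong Q_{k_+}$. Replacing each $B_k$ by its homology and using Step 2 gives $X(I)$.

Finally, the relative grading on $CF(I)$ is $\operatorname{ind}-2n_o$. By (1),
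$$n_o-n_w=\max(A(x)-s_k,0)\ \text{ in (3)},\qquad n_o-n_z=\max(s_k-A(x),0)\ \text{ in (4)}.\tag{5}$$
On the two end strands these differences are zero. Equations (3)–(5) give exactly the grading of $X(I)$, with $y^{B_k}$ in degree $M(y)+\deg Z_k$. ∎

Taking $x=y$ in (3)–(5) gives a relation that we will use again:
$$\deg y^{B_{k-1}}-\deg y^{B_k}=2s_k.\tag{6}$$

## 4. Proof of Theorems 1 and 2(a)

### 4.1. The diagram

Write $n=kq+ps$ with $k=k(n)$, and let $P_n$ be the peg $(k,s+\frac12)$. Let $I_n$ be the segment joining $P_{n-1}$ and $P_n$. The function
$$L=qu+p(t-\tfrac12)$$
runs from $n-1$ to $n$ along $I_n$. It follows that $X(I_n)\cong X_n$ as relatively graded complexes. When $e=1$, the two descriptions of $Q_{k_+}$ differ by translation by $U$.

The lines $L\in\mathbb Z$ project to a simple closed curve $c\subset T$ through $o$, of slope $-q/p$. For $0<\kappa\le1$ put
$$P_n'=P_n+\kappa\big(\tfrac{p-1}2-k(n)\big)\,(1,-q/p).$$
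Let $\tilde\beta$ be the projection of the polygonal line through the points $P_n'$. We call $[P'_{n-1},P'_n]$ *edge $n$*.

For $\kappa=1$, the curve $\tilde\beta$ is a vertical circle. For every $\kappa$, it consists of $p$ straight arcs across the annulus $T-c$, with distinct endpoints on each side. These arcs therefore stay disjoint as $\kappa$ decreases, and $\tilde\beta$ is always an embedded meridian.

For small $\kappa$, all $p$ points of $\tilde\beta\cap c$ lie in a short arc $\delta\subset c$ around $o$. Let $w'$ be the right end of $\delta$ and $z'$ its left end. The arc $\delta$ misses $\boldsymbol\alpha$, and $c-\delta$ misses $\tilde\beta$ and can be taken to miss the feet. Hence
$$(\Sigma,\boldsymbol\alpha,\boldsymbol\beta_0\cup\tilde\beta,w',z')$$
is a diagram of the knot $c=K_{p,q}$. This extends [H1, Lemma 2.2].

Apply $\omega$ to $\tilde\beta$ and $\delta$. Choose $N$ large enough for all $I_n$ in a prescribed finite range of $n$. Then choose a small disc $D$ around $o$, and take $\kappa$ so small that $\delta$ is much smaller than $D$. Outside $D$, edge $n$ is an arbitrarily small perturbation of $\omega(I_n)$, and we use it to compute $CF(I_n)$.

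### 4.2. The splitting

Each generator $\mathbf x$ has a unique balanced lift on the polygonal line, say on edge $n(\mathbf x)$. The path of any class from $\mathbf x$ to $\mathbf y$ joins these lifts. Counting its crossings with $\delta$ gives
$$n_{z'}-n_{w'}=n(\mathbf y)-n(\mathbf x).$$
So the Alexander grading on edge $n$ is $\text{const}-n$.

A class with $n_{w'}=n_{z'}=0$ has its path in one edge, and so has multiplicity zero throughout $D$. Choose the almost complex structures to be standard on $D\times\operatorname{Sym}^{G-1}(\Sigma)$. This is compatible with transversality, since no generator has a coordinate in $D$. By the open mapping theorem, the holomorphic discs then lie in $\operatorname{Sym}^G(\Sigma-D)$. They are exactly the discs counted in $CF(I_n)$.

Their determinant lines and gluing maps also agree. Since $\pi_2(\operatorname{Sym}^G(\Sigma-D))=0$ for $G\ge3$, homotopy classes in this space are still determined by their domains, so the remark on signs applies. Thus edge $n$ contributes the complex $CF(I_n)$ over $\mathbb Z$. By Proposition 7, its homology is $H_*(X_n)$ up to a degree shift, for every $n$.

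The vector $P_n-P_{n-1}$ equals $(a,-b)$ for $p-a$ residues of $n$ modulo $p$. It equals $(a-p,\,q-b)$ for the other $a$ residues. Each residue class gives all vertical translates of one segment, and hence the whole knot Floer homology of $K^*_{r_1}$ or of $K^*_{r_2}$. This proves Theorem 2(a).

### 4.3. Maslov gradings on different edges

Let $\operatorname{gr}$ be the Maslov grading of the cable. On edge $n$ it equals the degree in $X_n$ plus a constant $\Delta_n$. We show that $\Delta_n=\Delta_{n+1}$ throughout the prescribed range.

Write $P_n=(k,s+\frac12)$ and fix a generator $y$ of $K$. Let $y_n$ and $y_{n+1}$ be its copies on the ascending strands of edges $n$ and $n+1$ nearest to $P_n$.

Passing from $n$ to $n+1$ raises $s_k$ from $s$ to $s+1$ and leaves the other $s_j$ unchanged. The definition of the degree in $X_n$ therefore gives the following table.

| side of $P_n$ on which $I_n$ lies | side on which $I_{n+1}$ lies | $\deg y_n-\deg y_{n+1}$ |
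|---|---|---|
| right | right | $1$ |
| left | left | $1$ |
| left | right | $2s+2$ |
| right | left | $-2s$ |

We check that $\operatorname{gr}y_n-\operatorname{gr}y_{n+1}$ takes the same values. Before winding, edge $n$ lies below the line $L=n$ and edge $n+1$ lies above it. The point $w'$ lies on this line, to the right of $P_n'$.

*First two rows.* The two edges and the arc of $\boldsymbol\alpha$ joining $y_n$ to $y_{n+1}$ bound a bigon. Its horizontal length is less than $1$. The slopes of $I_n$ and $I_{n+1}$ differ by $1/(a(p-a))\le1$, so its vertical width is also less than $1$. Hence it embeds in $T$.

In the first row the bigon lies in $W$. In the second row its part outside $W$ is the same for all such $n$, up to a small perturbation. We choose the isotopy outside $W$ so that this part misses the feet. In both rows the bigon then has index one.

In the first row it runs from $y_{n+1}$ to $y_n$ and covers $w'$ once. In the second it runs from $y_n$ to $y_{n+1}$ and misses $w'$. In both cases $\operatorname{gr}y_n-\operatorname{gr}y_{n+1}=1$.

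*Last two rows.* The ends of the two edges form one descending strand $S$. Consider the path from $y^S$ to either adjacent ascending strand. A small horizontal isotopy in $W_1$ carries it to the corresponding path on the dual-knot curve of that edge. This isotopy does not change Lipshitz's index formula [Li]. So (3) and (4) hold for $S$.

The computation giving (6) now applies, with $w'$ in place of $o$. In the third row $S$ passes just above $w'$, so $s_k$ is replaced by $s+1$. In the fourth row $S$ passes just below $w'$, so $s_k$ is replaced by $s$. This gives $2s+2$ and $-2s$, as required.

Thus $\Delta_n$ is a constant $\Delta$.

### 4.4. Absolute gradings

The rightmost crossing on $\delta$ comes from the pegs $P_n$ with $p\mid n$. Let $z''\in\delta$ be separated from $w'$ by this crossing alone. The basepoints $(w',z'')$ describe $K$, with the same Maslov grading $\operatorname{gr}$.

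For these basepoints the Alexander grading is $\text{const}-\lceil n/p\rceil$. Each Alexander summand is filtered by $n$, and the graded pieces are the complexes of $p$ consecutive edges.

Recall that $\widehat{HFK}$ detects the genus [OS3], and that
$$g(K_{p,q})=pg+\tfrac12(p-1)(|q|-1).$$

Suppose $q>0$. By Lemma 6(a), edge $-pg$ is the first edge with nonzero homology. Its homology is therefore both the top group of $K_{p,q}$ and the top group $\widehat{HFK}_*(K,g)$ of $K$. Lemma 6(a) also gives $H_*(X_{-pg})\cong\widehat{HFK}_*(K,g)$, so $\Delta=0$. This edge has Alexander grading $g(K_{p,q})$, so edge $n$ has Alexander grading $\frac12(p-1)(q-1)-n$.

Suppose $q<0$. By Lemma 6(b), edge $p(g-1)+1$ gives the bottom groups of both knots. The same two conclusions follow.

The prescribed range of $n$ was arbitrary, so Theorem 1 is proved. ∎

## 5. Proof of Corollaries 3 and 4

*Proof of Corollary 3.* The formula follows from Theorem 1 and Lemma 6(a). For $(p,q)=(2,2m+1)$, Hedden's theorem asserts this formula for all $n\le m$. This range lies within $n<2m+1-2g$ when $m\ge2g$.

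Now let $g\ge1$ and $m=n=2g-1$. Hedden's formula would give $H(\mathcal F(K,g-1))$. In $X_n$, both end terms are equivalent to $\mathcal F(K,g-1)$, with its natural map to $\mathbb Z$.

Work over a field for which $\widehat{HFK}(K,g)\ne0$. Let $f=\dim H(\mathcal F(K,g-1))$, and let $\rho\in\{0,1\}$ be the rank of the natural map. Then $\dim H(X_n)=2f+1-2\rho$. This equals $f$ only if $f=\rho=1$, which would force $\widehat{HFK}(K,g)=0$. ∎

*Proof of Corollary 4.* For alternating $K$, the group $\widehat{HFK}(K)$ is free and supported on one diagonal $A-M=\tau$ [OS5]. We follow Petkova's description of thin complexes [P], over an arbitrary field.

In the reduced model of $C$, the gradings force every arrow to be horizontal or vertical of length one. So $C$ is determined by a graded module over an exterior algebra on two generators, of Alexander degrees $\pm1$. Such a module is a direct sum of free modules and zigzags [AM].

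The vertical and horizontal homologies are one-dimensional, in Alexander degrees $\tau$ and $-\tau$. So there is exactly one zigzag, and it is determined by $\tau$. The free summands are then determined by the ranks of $\widehat{HFK}(K)$. Hence $\dim H(X_n)$ is the same over every field, and $H_*(X_n;\mathbb Z)$ is torsion-free. ∎

## 6. Instanton homology

### 6.1. Background

Write $I(Y)_\xi$ for instanton Floer homology over $\mathbb C$, with the admissible bundle determined by a curve $\xi$. For a cobordism $\mathcal W$ with a bundle $c$ that is admissible on its ends, write $D_{\mathcal W,c}(\cdot)$ for the cobordism map with a $\mu$-class inserted. Thus $D_{\mathcal W,c}(1)$ is the usual cobordism map.

Let $J\subset Y$ be a knot. For slopes $\mathbf u,\mathbf v$ at distance one, let $\mathcal W(\mathbf u,\mathbf v):Y_{\mathbf u}\to Y_{\mathbf v}$ be the 2-handle cobordism between the surgeries. Represent the slope $x/y$ by the vector $(x,y)$.

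If $\det(\mathbf u,\mathbf v)=1$, then $(\mathbf u,\mathbf v,\mathbf u+\mathbf v)$ and its cyclic permutations are *surgery triads*. For any triad $(\mathbf u_1,\mathbf u_2,\mathbf u_3)$, blowing down gives
$$\mathcal W(\mathbf u_1,\mathbf u_2)\cup\mathcal W(\mathbf u_2,\mathbf u_3)=\mathcal W(\mathbf u_1,\mathbf u_3)\#\overline{\mathbb{CP}}{}^2.\tag{7}$$

We use the composition law and three standard facts.

**(I1) Floer's exact triangle** [Sc]. The groups of a triad with admissible bundles form an exact triangle. Its maps are induced by the 2-handle cobordisms with suitable bundles. In one of the three manifolds, which we may choose, the surgery core is added to $\xi$.

**(I2) Blow-up formulas** ([FS]; see [BS1] for cobordisms). Let $\mathcal W'=\mathcal W\#\overline{\mathbb{CP}}{}^2$, with exceptional class $\mathcal E$, and let $S\in H_2(\mathcal W)$. Then
$$D_{\mathcal W',c}(1)=D_{\mathcal W,c}(1),\qquad D_{\mathcal W',c+\mathcal E}(\mathcal E)=\pm D_{\mathcal W,c}(1),\qquad D_{\mathcal W',c+\mathcal E}(S)=0.$$

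**(I3)** If $S$ is an embedded torus of square zero and $c\cdot S$ is odd, then $D_{\mathcal W,c}(S)=0$. To see this, split along the boundary $T^3$ of a neighbourhood of $S$. The Floer homology of this $T^3$ lies in two degrees differing by $4$ [KM, §7], so the degree two operator $\mu(S)$ vanishes on it.

### 6.2. Surgeries on a genus one knot

**Lemma 9.** Let $J\subset Y$ be a knot, and let $\mathcal R\subset Y-J$ be a torus with $\xi\cdot\mathcal R$ odd. Suppose $J$ has genus one Seifert surfaces $F,F'$ with $[F']-[F]=[\mathcal R]$. Let $m(r)$ be the dimension of the generalized $(0,2)$-eigenspace of $(\mu(\mathcal R),\mu(\mathrm{pt}))$ on $I(Y_r)_\xi$. Then for coprime $x\ge y\ge0$,
$$m(x/y)=(x-y)\,m(\infty)+y\,m(1).$$

*Proof.* Call a pair $(\mathbf u,\mathbf v)$ with determinant one *null* if $D_{\mathcal W(\mathbf u,\mathbf v),c}(1)=0$ for every $c$ with $c\cdot\mathcal R$ odd.

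*The pair $((1,0),(1,1))$ is null.* Cap off $F$ and $F'$ with the core of the 2-handle. This gives two tori of square $+1$ whose classes differ by $[\mathcal R]$. So $c$ is even on one of them, say $S$. In the blow-up, $S-\mathcal E$ is represented by a torus of square zero on which $c+\mathcal E$ is odd. By (I3) and (I2),
$$0=D_{\mathcal W',c+\mathcal E}(S-\mathcal E)=\pm D_{\mathcal W,c}(1).$$

*If $(\mathbf u,\mathbf v)$ is null, so are $(\mathbf u,\mathbf u+\mathbf v)$ and $(\mathbf u+\mathbf v,\mathbf v)$.* Apply (7) to the triads $(\mathbf u,\mathbf v,\mathbf u+\mathbf v)$ and $(\mathbf u+\mathbf v,\mathbf u,\mathbf v)$. The blow-up of each new cobordism factors through $\mathcal W(\mathbf u,\mathbf v)$. Its map therefore vanishes, and (I2) gives the claim.

*For a null pair, $m(\mathbf u+\mathbf v)=m(\mathbf u)+m(\mathbf v)$.* In (I1), add the core at a slope with odd numerator. There the core vanishes in $H_1(\,\cdot\,;\mathbb Z/2)$, so adding it does not change the group. The maps of the triangle commute with $\mu(\mathcal R)$ and $\mu(\mathrm{pt})$, and one of them is zero. This gives the claim.

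Every slope in $(1,\infty)$ arises from $(1,0)$ and $(1,1)$ by repeated Farey sums. The lemma follows by induction. ∎

### 6.3. Proof of Theorem 2(b)

On $\partial E$, let $\rho_1$ and $\rho_2$ be the classes $b\mu+a\lambda$ and $(q-b)\mu+(p-a)\lambda$, in an order to be chosen. Put $f=\rho_1+\rho_2=q\mu+p\lambda$. Let $J$ be a copy of $f$ pushed into a collar of $\partial E$, framed by the parallel torus.

The collar minus a neighbourhood of $J$ is (pair of pants)$\times S^1$, with fibre $f$. For a suitably oriented meridian $\mu_J$ of $J$, the classes on the outer and inner tori satisfy
$$\rho_1^{\rm out}=\rho_1^{\rm in}+\mu_J,\qquad \rho_2^{\rm out}=\rho_2^{\rm in}-\mu_J.$$
Order $\rho_1,\rho_2$ so that the surgery slope $x/y$ on $J$ is $x\mu_J+yf$. Let $a_1$ be the $\lambda$-coefficient of $\rho_1$.

Give $E$ two sutures parallel to $\rho_1$. We identify three surgeries on $J$.

- Slope $\infty$ gives $E$ with sutures $\rho_1$.
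- Slope $1$ turns the collar into a product again, with $\rho_1^{\rm out}=\rho_1^{\rm in}-f=-\rho_2^{\rm in}$. So it gives $E$ with sutures $\rho_2$.
- Slope $p/a_1$ gives the exterior of $K_{p,q}$ with meridional sutures.

For the last item, fill the outer torus along the suture $\rho_1^{\rm out}$. The fibred piece becomes (annulus)$\times S^1$, the core of the filling is a fibre, and $\mu_J=-\rho_1^{\rm in}$. The surgery slope becomes $-p\rho_1+a_1f=\pm\mu$. So the filled manifold is $S^3$, and the core is $f=K_{p,q}$.

Now form $Y=E\cup(F\times S^1)$. Here $F$ is a once-punctured torus, $\partial F$ is glued to $f$, and $S^1$ is glued to $\rho_1$. Let $\zeta,\xi\subset F$ be curves meeting once, and put $\mathcal R=\zeta\times S^1$. This is Kronheimer and Mrowka's closure for a knot complement [KM, §§5.1, 7.6]. Hence $m(\infty)$, $m(1)$ and $m(p/a_1)$ are the dimensions of $KHI$ for $K^*_{\rho_1}$, $K^*_{\rho_2}$ and $K_{p,q}$.

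The surface $F$, extended across the collar, is a genus one Seifert surface for $J$ that induces the torus framing. Let $F'$ be the graph of a map $F\to S^1$ that is constant near $\partial F$ and dual to $\zeta$, extended in the same way. Then $[F']-[F]=[\mathcal R]$.

Lemma 9 gives
$$\dim KHI(K_{p,q})=(p-a_1)\dim KHI(K^*_{\rho_1})+a_1\dim KHI(K^*_{\rho_2}).$$
For either order of $\rho_1,\rho_2$, this is the stated formula. ∎

### 6.4. Proof of Corollary 5

After mirroring, assume that the lens space surgery is positive. Put $\nu=2g-1$. By Theorem 2, it suffices to show that for $r=x/y$ with $y>0$,
$$\operatorname{rank}\widehat{HFK}(K_r^*)=\dim KHI(K_r^*)=\begin{cases}x&r>\nu,\\2y\nu-x+2&r\le\nu.\end{cases}\tag{8}$$

**Heegaard Floer side.** Apply Proposition 7 over $\mathbb Q$ to all vertical translates of a segment of slope $-r$. The complex $C$ is a staircase [OS6]. So each $H(Q_k)$ has rank at most one, and at most one of $v,h$ is nonzero on it. The number of rank one terms on which no map is nonzero is
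$$(y-1)(2g-1)+2g=y\nu+1.$$
Each $Z_k$ that is hit by neither map, or by both, contributes one more dimension.

Let $t$ be the height of the segment at $u=k$. As the translate and $Z_k$ vary, $t$ runs once through $\frac12+\frac1y\mathbb Z$. The term $Z_k$ is hit by $v$ exactly when $t>g-\frac12$. It is hit by $h$ exactly when $t-r<\frac12-g$.

The extra contribution is therefore $y\nu-x+1$ if $r\le\nu$, and $x-y\nu-1$ if $r>\nu$. This gives (8).

**Instanton side.** Put $d(r)=\dim KHI(K^*_r)$ and $\iota(r)=y\nu+|x-y\nu|$. Equation (8) says that $d-\iota$ is $0$ for $r>\nu$ and $2$ for $r\le\nu$. We use the following known results.

1. For an instanton L-space knot, $\dim I^\sharp(S^3_r(K))=\iota(r)$ for $r\ne0$, and $\tau_I(K)=g$ [BS2, GLW].
2. For integers $n$, $d(n)=d(2\tau_I)+|n-2\tau_I|$ [GLW].
3. For a simple knot in a lens space, $\dim KHI$ is the order of the first homology of the lens space [LY1].
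4. For Farey neighbours $\mathbf u,\mathbf v$ with $\mathbf v$ not the zero slope, there is an exact triangle whose terms have dimensions $d(\mathbf u)$, $d(\mathbf u+\mathbf v)$ and $\dim I^\sharp(S^3_{\mathbf v}(K))$ [LY3, §2.2].
5. For any nontrivial knot and $r\neq0$, $d(r)\ge\dim I^\sharp(S^3_r(K))$. If equality holds with $r>0$, then the knot is an instanton L-space knot and $r>2g-1$ [LY4, §2].

By 1 and 5, applied also to the mirror, $d(r)>\iota(r)$ for every nonzero $r\le\nu$. By 3, $d(n_0)=n_0$ at the lens space slope $n_0$, so $n_0\ge2g$. Then 2 gives $d(n)=2g+|n-2g|$. This is (8) for integers.

Now induct on the denominator. Write a nonintegral $r$ as the Farey sum of its parents $\mathbf u,\mathbf v$. If $r>\nu$, let $\mathbf u$ be the larger parent. If $r<\nu$, order the parents so that $\mathbf v$ is not the zero slope.

In both cases $\mathbf u$ falls under the same case of (8) as $r$, and $\iota(r)=\iota(\mathbf u)+\iota(\mathbf v)$. By 4, the number $d(r)-\iota(r)$ is even and at most $d(\mathbf u)-\iota(\mathbf u)$. It is nonnegative, and it is positive when $r<\nu$. This proves (8). ∎

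For example, the $(2,1)$-cable of the right-handed trefoil has $\dim KHI=4+3=7$, although its Alexander polynomial is $t^2-1+t^{-2}$.

## References

- [AM] J. F. Adams, H. R. Margolis, *Modules over the Steenrod algebra*, Topology 10 (1971).
- [BS1] J. Baldwin, S. Sivek, *Instantons and L-space surgeries*, arXiv:1910.13374.
- [BS2] J. Baldwin, S. Sivek, *Framed instanton homology and concordance*, arXiv:2004.08699.
- [CZZ] D. Chen, I. Zemke, H. Zhou, *L-space satellite operators and knot Floer homology*, preprint, 2024.
- [FS] R. Fintushel, R. Stern, *The blowup formula for Donaldson invariants*, Ann. of Math. 143 (1996).
- [GLW] S. Ghosh, Z. Li, C.-M. M. Wong, *Tau invariants in monopole and instanton theories*, arXiv:1910.01758.
- [H1] M. Hedden, *On knot Floer homology and cabling*, Algebr. Geom. Topol. 5 (2005), 1197–1222.
- [H2] M. Hedden, *On knot Floer homology and cabling II*, arXiv:0806.2172.
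- [HL] M. Hedden, A. S. Levine, *A surgery formula for knot Floer homology*, arXiv:1901.02488.
- [Ho] J. Hom, *Bordered Heegaard Floer homology and the tau-invariant of cable knots*, J. Topol. 7 (2014).
- [HW] J. Hanselman, L. Watson, *Cabling in terms of immersed curves*, arXiv:1908.04397.
- [KM] P. Kronheimer, T. Mrowka, *Knots, sutures and excision*, arXiv:0807.4891.
- [Li] R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006).
- [LY1] Z. Li, F. Ye, *Instanton Floer homology, sutures, and Heegaard diagrams*, arXiv:2010.07836.
- [LY2] Z. Li, F. Ye, *SU(2) representations and a large surgery formula*, preprint, 2021.
- [LY3] Z. Li, F. Ye, *Knot surgery formulae for instanton Floer homology II: applications*, arXiv:2209.11018.
- [LY4] Z. Li, F. Ye, *Instanton 2-torsion and Dehn surgeries*, arXiv:2508.03394.
- [OS1] P. Ozsváth, Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004).
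- [OS2] P. Ozsváth, Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).
- [OS3] P. Ozsváth, Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004).
- [OS4] P. Ozsváth, Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011).
- [OS5] P. Ozsváth, Z. Szabó, *Heegaard Floer homology and alternating knots*, Geom. Topol. 7 (2003).
- [OS6] P. Ozsváth, Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005).
- [P] I. Petkova, *Cables of thin knots and bordered Heegaard Floer homology*, arXiv:0911.2679.
- [Sc] C. Scaduto, *Instantons and odd Khovanov homology*, J. Topol. 8 (2015).
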